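# Index coding converses and the potential Shannon capacity of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract**

The *potential capacity* of a graph $G$ is $\Lambda(G)=\sup_H\Theta(G\boxtimes H)/\Theta(H)$, the largest factor by which $G$ can increase the Shannon capacity of another graph. Acín, Duan, Roberson, Sainz and Winter [2] raised the problem of determining this parameter. It lies between the Lovász number $\vartheta(G)$ and the fractional packing number $\alpha^*(G)$, and the question is whether it always equals the latter.

We prove a new lower bound, valid for every graph: $\Lambda(G)$ is at least the best lower bound on the index coding rate of $G$ that follows from Shannon's inequalities. The proof turns a derivation from these inequalities into a low-rank matrix for a suitable partner of $G$.

We use this method to show that $\Lambda(G)=\alpha^*(G)$ for all quasi-line graphs (in particular, all line graphs), all triangle-free series-parallel graphs, and all planar graphs of girth at least $11$. We also show that the Petersen graph, whose capacity and Lovász number are $4$, has potential capacity $5$. The question for arbitrary graphs is not resolved here.

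## 1 Introduction

In zero-error information theory, a channel is described by a graph whose vertices are the input letters. Two letters are adjacent if the receiver may confuse them. Using two channels side by side corresponds to taking the strong product of their graphs. Shannon [16] expected the capacity of such a pair to be the product of the two capacities, but Haemers [9] showed that it can be larger, and Alon [3] showed that it can be superpolynomially larger. Thus the worth of a channel depends on the channel used next to it. This paper studies how large that worth can be.

Write $x\simeq y$ if the vertices $x,y$ are equal or adjacent. The *strong product* $G\boxtimes H$ has vertex set $V(G)\times V(H)$, with $(x,u)\simeq(y,v)$ iff $x\simeq y$ and $u\simeq v$. Let $G^k$ be the $k$-th strong power of $G$, and let $\alpha$ denote the independence number.

**Definition 1** (**potential capacity**). *The Shannon capacity of $G$ is $\Theta(G)=\sup_k\alpha(G^k)^{1/k}$. The* potential capacity *of $G$ is*
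$$\Lambda(G)=\sup_H\frac{\Theta(G\boxtimes H)}{\Theta(H)},$$
*where the* partner *$H$ ranges over all finite nonempty graphs.*

**Example:** Let $G$ be the Schläfli graph, which has $27$ vertices and capacity $3$. Haemers [9] proved that its complement satisfies $\Theta(\overline G)\le7$. The pairs $(x,x)$ form an independent set in $G\boxtimes\overline G$, so $\Lambda(G)\ge27/7>\Theta(G)$.

For a single use of the channels, the corresponding problem was solved by Rosenfeld [15] and Hales [10]. The largest value of $\alpha(G\boxtimes H)/\alpha(H)$ is the fractional packing number $\alpha^*(G)$. Applying this $k$ times gives $\alpha(G^k\boxtimes H^k)\le\alpha^*(G)^k\alpha(H^k)$.

Acín, Duan, Roberson, Sainz and Winter [2] proved that $\sup_H\alpha(G\boxtimes H)/\vartheta(H)=\vartheta(G)$, where $\vartheta\ge\Theta$ is the Lovász number [11]. Together, these facts give
$$\vartheta(G)\le\Lambda(G)\le\alpha^*(G).\tag{1}$$
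The problem of determining $\Lambda(G)$ was raised in [2]. More recently, Chen, Chen, Liang, Mao and Zuoning [8, Sections 25–27] studied this parameter, its exact values for graphs on a circle, and the related question of which graphs are multiplicative with every partner. We claim no priority for cycles and their circular generalizations.

The difficulty in reaching $\alpha^*(G)$ is the denominator. The single-use theorem supplies partners with a small independence number, whereas we need partners with a small Shannon capacity. Very few upper bounds on this capacity are available.

## 1.1 Definitions, notations and background

Let $G=(V,E)$ be a finite simple graph, and put $N[x]=\{y:y\simeq x\}$. The *fractional packing number* $\alpha^*(G)$ is the largest total weight of a nonnegative weighting of $V$ in which each clique has weight at most $1$. By linear programming duality it equals the fractional clique cover number. It is additive under disjoint unions and multiplicative under strong products.

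A $V\times V$ matrix over a field $\mathbb F$ *represents* $G$ if its diagonal entries are nonzero and its $(x,y)$ entry vanishes whenever $x\not\simeq y$. The least rank of such a matrix is $\mathrm{minrk}_{\mathbb F}(G)$. Haemers' bound [9] states that
$$\Theta(G)\le\mathrm{minrk}_{\mathbb F}(G).\tag{2}$$

In the *index coding* problem on $G$, each vertex wants its own message and already knows the messages of its neighbors. One broadcast must serve all the vertices. For $A\subseteq V$, consider the entropy of the broadcast given the messages outside $A$, measured in units of one message. As a function of $A$, this entropy satisfies the conditions of the following definition.

**Definition 2** (**polymatroid bound**). *A function $f:2^V\to\mathbb R$ with $f(\emptyset)=0$ is* feasible *for $G$ if*
$$f(A)\ge f(B)\qquad\text{for }B\subseteq A,\tag{3}$$
$$f(A)+f(B)\ge f(A\cup B)+f(A\cap B)\qquad\text{for all }A,B,\tag{4}$$
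$$f(A)\ge f(A\setminus N[x])+1\qquad\text{for }x\in A.\tag{5}$$
*The* polymatroid bound *$b(G)$ is the minimum of $f(V)$ over all feasible $f$.*

Repeated use of (5) gives $b(G)\ge\alpha(G)$. After a change of variables, $b(G)$ is the lower bound $b_2(G)$ on the index coding rate studied by Blasiak, Kleinberg and Lubetzky [5]. Their program also bounds the increments of $f$ by $1$. This does not affect the optimum, as one may replace $f(A)$ by $\min_{B\subseteq A}(f(B)+|A\setminus B|)$.

## 1.2 New results

Our main result says that every lower bound on the index coding rate derived from Shannon's inequalities is also a lower bound on the potential capacity.

**Theorem 1.1.** *Every graph $G$ satisfies $\Lambda(G)\ge b(G)$. More precisely, for every field $\mathbb F$ and every $0<c<b(G)$ there are an integer $k\ge1$ and a graph $H$ such that*
$$\alpha(G^k\boxtimes H)\ge c^k\,\mathrm{minrk}_{\mathbb F}(H).$$

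The definition of $\Lambda$ involves a supremum over all graphs and two limits, whereas $b(G)$ is the value of a finite linear program. Whenever that value is $\alpha^*(G)$, the theorem determines $\Lambda(G)$.

The method also gives the exact answer on several hereditary classes. A graph is *quasi-line* if the neighborhood of each vertex is a union of two cliques. Line graphs and proper circular-arc graphs are quasi-line.

**Theorem 1.2.** *The equality $\Lambda(G)=\alpha^*(G)$ holds for:*

1. *every graph with $b(G)=\alpha^*(G)$;*
2. *every quasi-line graph;*
3. *every triangle-free graph with no $K_4$ minor, and every planar graph of girth at least $11$;*
4. *every graph obtained from these by disjoint unions and strong products.*

On these classes we can therefore say exactly when Shannon's product rule holds.

**Corollary 1.3.** *A graph $G$ as in Theorem 1.2 satisfies $\Theta(G\boxtimes H)=\Theta(G)\Theta(H)$ for all $H$ iff $\Theta(G)=\alpha^*(G)$.*

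Indeed, $\Theta(G\boxtimes H)\ge\Theta(G)\Theta(H)$ always holds, so the first condition means that $\Lambda(G)=\Theta(G)$.

Theorem 1.1 also applies outside the classes in items 2 and 3. The Petersen graph has $\alpha=\Theta=\vartheta=4$ by [11], so the lower bound in (1) shows no gain for it.

**Proposition 1.4.** *The Petersen graph has potential capacity $5$.*

These results fall short of a full solution of the problem of [2]. We neither prove $\Lambda=\alpha^*$ for all graphs nor give a counterexample. Remark 2.4 describes the limit of the method.

## 1.3 Techniques

The partner of $G$ is the complement of a blow-up of $G^k$. Its product with $G^k$ contains a large diagonal independent set, which we compare with a rank bound. This device goes back to Haemers [9] and Alon [3]. Lubetzky and Stav [12] used it in index coding, in the form $\mathrm{minrk}(G)\,\mathrm{minrk}(\overline G)\ge|V|$, to deduce a lower bound for $G$ from a low-rank matrix for its complement. We need the opposite implication, from a lower bound to a matrix.

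To obtain it, we read each of (3), (4) and (5) as an operation on systems of vectors. The operation for submodularity preserves inner products only approximately. We therefore work over Laurent series and remove the errors in a large tensor power, as in Bini's treatment of border rank [4]. The operation for (5) uses orthogonality in only one direction, as do the rank bounds for Sperner capacity [7].

The reading of entropy inequalities as instructions appears in the query evaluation algorithm of Abo Khamis, Ngo and Suciu [1]. The step from a dual solution to an amortized construction follows the duality between submodular measures and catalytic computation of Robere and Zuiddam [14].

## 1.4 Organization

Section 2 constructs the partners and proves Theorem 1.1. Section 3 proves Theorem 1.2 and Proposition 1.4. Section 4 lists the remaining questions.

## 2 Partners from converse proofs

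Fix a field $\mathbb F$, and let $\mathbb K=\mathbb F((t))$ be the field of formal Laurent series. We write $O(t)$ for an arbitrary element of $t\,\mathbb F[[t]]$, and $\langle p,q\rangle=\sum_i p(i)q(i)$. Any finitely many elements of $\mathbb K$ become $O(t)$ when multiplied by a sufficiently high power of $t$.

### 2.1 Proof of Theorem 1.1

The two sides of the theorem are linked by the following object.

**Definition 3** (**packing**). *A* packing *of $G$ of size $s$ and dimension $a$ is a sequence of triples $(x_j,p_j,q_j)\in V\times\mathbb K^a\times\mathbb K^a$, for $j\in[s]$, such that*
$$\langle p_j,q_l\rangle=\delta_{jl}+O(t)\qquad\text{whenever }x_j\simeq x_l.\tag{6}$$
*A vertex may occur several times. Let $\rho(G)$ be the supremum of $s/a$ over all packings of $G$ with $a\ge1$.*

There is no condition on $\langle p_j,q_l\rangle$ when $x_j\not\simeq x_l$. In particular, it may have a pole.

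Our first ingredient, proved in Subsection 2.2, turns a packing into a partner.

**Proposition 2.1.** *Suppose that $G$ has a packing of size $s\ge1$ and dimension $a$. Then there is an integer $d$ such that, for every $k\ge1$, some graph $H$ satisfies*
$$\alpha(G^k\boxtimes H)\ge s^k\qquad\text{and}\qquad\mathrm{minrk}_{\mathbb F}(H)\le(2dk+1)a^k.$$

The second, proved in Subsection 2.3, supplies the packings.

**Proposition 2.2.** *Every graph $G$ satisfies $\rho(G)\ge b(G)$.*

Let $0<c<\rho(G)$, and choose a packing with $s/a>c$. For large $k$ we have $(s/a)^k\ge(2dk+1)c^k$. Proposition 2.1 then gives a graph $H$ with $\alpha(G^k\boxtimes H)\ge c^k\mathrm{minrk}_{\mathbb F}(H)$. By (2),
$$c^k\le\frac{\Theta(G^k\boxtimes H)}{\Theta(H)}=\prod_{i=0}^{k-1}\frac{\Theta\big(G\boxtimes(G^i\boxtimes H)\big)}{\Theta(G^i\boxtimes H)}\le\Lambda(G)^k,$$
where $G^0$ is a single vertex. Together with Proposition 2.2 and (1), this gives
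$$b(G)\le\rho(G)\le\Lambda(G)\le\alpha^*(G),\tag{7}$$
and both assertions of the theorem follow. ∎

### 2.2 Proof of Proposition 2.1

For $J=(j_1,\ldots,j_k)\in[s]^k$, let $x_J=(x_{j_1},\ldots,x_{j_k})\in V(G^k)$. Define $H$ on the vertex set $[s]^k$ by joining $J$ and $L$ iff $x_J\not\simeq x_L$.

The $s^k$ pairs $(x_J,J)$ form an independent set in $G^k\boxtimes H$. Indeed, if $J\ne L$ and $x_J\simeq x_L$, then $J$ and $L$ are not adjacent in $H$.

Let $M_{JL}\in\mathbb F$ be the coefficient of $t^0$ in
$$\prod_{i=1}^k\langle p_{j_i},q_{l_i}\rangle.\tag{8}$$
If $J=L$, every factor is $1+O(t)$, so $M_{JJ}=1$. If $J\ne L$ are not adjacent in $H$, then (6) applies to every factor. All the factors lie in $\mathbb F[[t]]$ and at least one is $O(t)$, so $M_{JL}=0$. Hence $M$ represents $H$.

Choose $d\ge0$ so that all coordinates of all the vectors $p_j,q_j$ lie in $t^{-d}\mathbb F[[t]]$. Expand
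$$\bigotimes_{i=1}^k p_{j_i}=\sum_{e\ge-dk}P_{J,e}\,t^e,\qquad\bigotimes_{i=1}^k q_{l_i}=\sum_{e\ge-dk}Q_{L,e}\,t^e,$$
with $P_{J,e},Q_{L,e}\in\mathbb F^{a^k}$. The product (8) is the inner product of these two tensors. Therefore
$$M_{JL}=\sum_{e=-dk}^{dk}\langle P_{J,e},Q_{L,-e}\rangle,$$
and $M$ has rank at most $(2dk+1)a^k$. ∎

### 2.3 Proof of Proposition 2.2

We restrict which vertices may use each coordinate. Let $\mathcal A=(A_1,\ldots,A_a)$ be a list of subsets of $V$. A packing of dimension $a$ *respects* $\mathcal A$ if
$$p_j(i)=0\qquad\text{whenever }x_j\notin A_i.$$
Let $\nu(\mathcal A)$ be the largest size of such a packing. This is finite, since by (6) the vectors $p_j$ attached to any one vertex are linearly independent.

The value $\nu(\mathcal A)$ is unchanged by reordering the list, and by inserting or deleting empty sets. We use commas to denote concatenation of lists. The next claim shows that $\nu$ obeys analogues of (3)–(5), whatever other sets are present in the list.

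**Claim 2.3.** *For every list $\mathcal A$:*

1. *$\nu(\mathcal A,A)\ge\nu(\mathcal A,B)$ if $B\subseteq A$;*
2. *$\nu(\mathcal A,A,B)\ge\nu(\mathcal A,A\cup B,A\cap B)$;*
3. *$\nu(\mathcal A,A)\ge\nu(\mathcal A,A\setminus N[x])+1$ if $x\in A$.*

*Proof.* Item 1 is immediate from the definition.

For item 2, take a packing that respects $(\mathcal A,A\cup B,A\cap B)$. Denote the last two coordinates of $p_j$ by $(u_j,v_j)$, and those of $q_j$ by $(u'_j,v'_j)$. Thus $u_j=0$ unless $x_j\in A\cup B$, and $v_j=0$ unless $x_j\in A\cap B$. For a large integer $m$, make the replacements
$$(u'_j,v'_j)\mapsto(u'_j,\;u'_j+t^mv'_j),\qquad
(u_j,v_j)\mapsto\begin{cases}(u_j-t^{-m}v_j,\;t^{-m}v_j)&\text{if }x_j\in A,\\(0,\;u_j)&\text{if }x_j\notin A.\end{cases}$$
The first new coordinate of $p_j$ vanishes unless $x_j\in A$, and the second vanishes unless $x_j\in B$.

If $x_j\in A$, the new coordinates contribute $u_ju'_l+v_jv'_l$ to $\langle p_j,q_l\rangle$, exactly as the old ones did. If $x_j\notin A$, the old contribution was $u_ju'_l$ and the new one is $u_ju'_l+t^mu_jv'_l$. For large $m$, every inner product therefore changes by $O(t)$. So (6) still holds, and the new packing respects $(\mathcal A,A,B)$.

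For item 3, take a packing that respects $(\mathcal A,A\setminus N[x])$, and let $e$ be the last standard basis vector. Add the triple
$$(x,p,q)=(x,\;t^me,\;t^{-m}e).$$
Clearly $\langle p,q\rangle=1$. If $x_j\simeq x$, then the last coordinate of $p_j$ is zero, so $\langle p_j,q\rangle=0$. Finally, $\langle p,q_j\rangle=O(t)$ for every $j$ once $m$ is large. The enlarged packing respects $(\mathcal A,A)$, because $x\in A$. ∎

For a list $\mathcal A$, write $f(\mathcal A)=\sum_if(A_i)$. Each constraint in (3)–(5) has the form $f(\mathcal I)\ge f(\mathcal O)+g$, where $\mathcal I,\mathcal O$ are lists and $g\in\{0,1\}$. Claim 2.3 says that, for each such constraint,
$$\nu(\mathcal A,\mathcal I)\ge\nu(\mathcal A,\mathcal O)+g\qquad\text{for every list }\mathcal A.\tag{9}$$

Consider the linear program defining $b(G)$, in the variables $f(A)$ with $A\ne\emptyset$. It has integer coefficients. It is feasible, as $f(A)=|A|$ shows, and its objective is bounded below by $0$. Hence it has a rational optimal dual solution.

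Clearing denominators gives an integer $a\ge1$ and constraints $(\mathcal I_i,\mathcal O_i,g_i)$, for $i\in[r]$ and with repetitions allowed, such that
$$\sum_{i=1}^r\big(f(\mathcal I_i)-f(\mathcal O_i)\big)=a\,f(V)\quad\text{identically in }f,\qquad\sum_{i=1}^rg_i=a\,b(G).\tag{10}$$

Let $\mathcal I=(\mathcal I_1,\ldots,\mathcal I_r)$ and $\mathcal O=(\mathcal O_1,\ldots,\mathcal O_r)$. Write $V^{(n)}$ for the list of $n$ copies of $V$. Comparing coefficients in (10) shows that $\mathcal I$ equals $(\mathcal O,V^{(a)})$, up to order and empty sets. Applying (9) once for each $i$, we obtain
$$\nu(\mathcal A,\mathcal O,V^{(a)})=\nu(\mathcal A,\mathcal I)\ge\nu(\mathcal A,\mathcal O)+a\,b(G)$$
for every list $\mathcal A$.

The list $\mathcal O$ occurs on both sides, so it can be reused. Taking $\mathcal A=V^{(0)},V^{(a)},V^{(2a)},\ldots$ in turn gives $\nu(\mathcal O,V^{(na)})\ge na\,b(G)$ for every $n$. Thus $G$ has a packing of dimension $|\mathcal O|+na$ and size at least $na\,b(G)$. Letting $n\to\infty$ completes the proof. ∎

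**Remark 2.4:** Let $\mathcal H_f(G)$ be the fractional Haemers bound over $\mathbb F$, which is the optimal rate of vector linear index codes over that field. It satisfies $\Theta\le\mathcal H_f\le\mathrm{minrk}_{\mathbb F}$ and is multiplicative under strong products [6]. Consequently,
$$\alpha(G^k\boxtimes H)\le\mathcal H_f(G)^k\,\mathrm{minrk}_{\mathbb F}(H)$$
for all $k$ and $H$. The best constant in the second assertion of Theorem 1.1 therefore lies between $b(G)$ and $\mathcal H_f(G)$. In particular, that assertion is sharp whenever linear index codes over $\mathbb F$ meet the polymatroid bound.

## 3 Attaining the fractional packing number

By (7), it suffices to prove $\rho(G)\ge\alpha^*(G)$ for the graphs in Theorem 1.2 and Proposition 1.4.

### 3.1 Proof of Theorem 1.2

Item 1 follows from (7). For the others we need to combine packings.

**Observation 3.1.** *If $G_1,\ldots,G_h$ are disjoint induced subgraphs of $G$ with no edges between them, then $\rho(G)\ge\sum_i\rho(G_i)$. Moreover, $\rho(G\boxtimes G')\ge\rho(G)\rho(G')$ for all graphs $G,G'$.*

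*Proof.* Placing copies of a packing on disjoint sets of coordinates multiplies its size and its dimension by the same factor. We may therefore assume that given packings of the $G_i$ have the same dimension. Their union is a packing of $G$, as (6) imposes no condition between different $G_i$.

For the second assertion, take the triples $\big((x_j,x'_l),\,p_j\otimes p'_l,\,q_j\otimes q'_l\big)$ formed from packings of $G$ and $G'$. ∎

Since $\alpha^*$ is additive and multiplicative, the equality $\rho=\alpha^*$ is preserved by disjoint unions and strong products. Item 4 will thus follow once we prove this equality in items 2 and 3.

For $r\ge2$ and $n\ge2r$, the *web* $W(n,r)$ is the graph on $\mathbb Z_n$ in which distinct vertices are adjacent iff their cyclic distance is less than $r$. The index coding rate of webs was found in [5]. We include a short proof of the bound we need.

**Claim 3.2.** $b(W(n,r))\ge n/r$.

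*Proof.* Let $f$ be feasible. By averaging, we may assume that $f$ is invariant under rotations. Let $\varphi(\ell)$ be its value on an interval of $\ell$ vertices. Applying (4) to $[1,\ell]$ and $[2,\ell+1]$ shows that $\varphi$ is concave on $\{0,\ldots,n\}$.

Put $m=n-2r+1$. Applying (5) to $A=[1,m+r]$ and $x=m+r$ gives $\varphi(m+r)\ge\varphi(m)+1$. By concavity, $\varphi(\ell)-\varphi(\ell-1)\ge1/r$ for all $1\le\ell\le m$. Also $\varphi(1)\ge1$ by (5). Hence
$$f(V)\ge\varphi(m)+1\ge2+\frac{m-1}{r}=\frac nr.$$
∎

We use a theorem of Shepherd [17] on the stable set polytopes of near-bipartite graphs, which are the complements of quasi-line graphs. In complementary form, it reads as follows.

> *Let $G$ be quasi-line. The convex hull of the indicator vectors of the cliques of $G$, including the empty clique, consists of the nonnegative vectors $w$ satisfying all inequalities*
> $$w(I)+\sum_i\frac{w(W_i)}{r_i}\le1.\tag{11}$$
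> *Here $I$ is an independent set, each $W_i$ induces a web $W(n_i,r_i)$, and these sets are pairwise disjoint with no edges between them.*

The fractional clique cover number $\alpha^*(G)$ is the least $\lambda$ for which the constant vector $1/\lambda$ belongs to this convex hull. Hence some inequality (11) has $|I|+\sum_in_i/r_i=\alpha^*(G)$. A single vertex has $\rho=1$. Observation 3.1, Proposition 2.2 and Claim 3.2 now give
$$\rho(G)\ge|I|+\sum_i\frac{n_i}{r_i}=\alpha^*(G),$$
which proves item 2.

For item 3 we build the packings directly. Let $\mathcal S$ be the class of graphs in that item. It is closed under taking induced subgraphs.

**Claim 3.3.** *Every graph $G\in\mathcal S$ has a packing of dimension $2$ with exactly one triple $(x,p_x,q_x)$ for each vertex $x$.*

*Proof.* We first show that a nonempty $G\in\mathcal S$ contains one of the following:

(a) a vertex of degree at most $1$;

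(b) two vertices of degree $2$ with the same neighbors;

(c) two adjacent vertices of degree $2$.

Suppose not, and replace each vertex of degree $2$ by an edge joining its neighbors. Since $G$ is triangle-free and contains none of (a)–(c), the result is a simple graph of minimum degree at least $3$, and it is a minor of $G$. Every such graph has a $K_4$ minor. If $G$ is planar of girth at least $11$, the new graph is planar of girth at least $6$, contradicting Euler's formula. Either way $G\notin\mathcal S$.

We now argue by induction, starting from the graph with no vertices, and use the following extension step. Suppose that $G-x$ has a packing as required, and that the vectors $q_y$ of the neighbors $y$ of $x$ lie in a one-dimensional subspace. Choose $p\ne0$ orthogonal to this subspace and $q$ with $\langle p,q\rangle=1$. Then, for large $m$, the vectors $p_x=t^{-m}p$ and $q_x=t^mq$ extend the packing to $G$.

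In case (a), the extension step applies at once. In case (b), delete one of the two vertices, and afterwards give it the same vectors as the other. This is valid because they are not adjacent.

In case (c), let the two vertices be $x,y$, and let $u,v$ be their other neighbors, respectively. Since $G$ is triangle-free, $u\ne v$. Take a packing of $G-\{x,y\}$. We may assume that $q_u$ and $q_v$ are linearly independent. Otherwise, add to $q_u$ a vector $t^mz$, where $z$ is not parallel to $q_v$ and $m$ is large enough to preserve (6).

Choose $p$ with $\langle p,q_u\rangle=1$ and $\langle p,q_v\rangle=0$. For large $m'$, put
$$p_y=t^{-m'}p,\qquad q_y=t^{m'}q_u.$$
Then $\langle p_y,q_y\rangle=1$, $\langle p_y,q_v\rangle=0$ and $\langle p_v,q_y\rangle=O(t)$, so we have a packing of $G-x$. The neighbors $u,y$ of $x$ have parallel vectors $q_u,q_y$, and the extension step applies. ∎

Let $G\in\mathcal S$. As $G$ is triangle-free, the program defining $\alpha^*(G)$ has only the constraints $0\le w_x\le1$ and $w_x+w_y\le1$ for edges $xy$. It therefore has an optimal solution with values in $\{0,\frac12,1\}$ (see [13]).

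Let $I$ and $S$ be the sets of vertices of weight $1$ and $\frac12$. The set $I$ is independent and has no neighbors in $S$. By Observation 3.1 and Claim 3.3 applied to $G[S]$,
$$\rho(G)\ge|I|+\tfrac12|S|=\alpha^*(G).$$
This proves item 3 and completes the proof of Theorem 1.2. ∎

### 3.2 Proof of Proposition 1.4

The vertices of the Petersen graph $G$ are the two-element subsets of $[5]$, with disjoint subsets adjacent. It is triangle-free and has a perfect matching, so $\alpha^*(G)=5$. By (7), it remains to prove $b(G)\ge5$.

Let $f$ be feasible. By averaging, we may assume that it is invariant under the automorphisms of $G$. These act transitively on vertices, on edges, and on paths with three vertices. The set $C=V\setminus N[12]$ induces the hexagon
$$(w_1,\ldots,w_6)=(13,\,24,\,15,\,23,\,14,\,25).$$
Define
$$T=\{w_1,w_2,w_4,w_5\},\quad P=\{w_2,w_3,w_4\},\quad Q=\{w_1,\ldots,w_5\},\quad U=V\setminus\{w_4,45\}.$$
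Note that $U$ is the complement of an edge. We apply (4) three times.

First, the hexagon $C'=V\setminus N[34]$ satisfies $C\cap C'=T$, and $C\cup C'$ is the complement of the edge $\{12,34\}$. By symmetry,
$$2f(C)\ge f(T)+f(U).\tag{12}$$

Second, $T\cup P=Q$, and $T\cap P=\{w_2,w_4\}$ is independent. Using (5) twice,
$$f(T)+f(P)\ge f(Q)+2.\tag{13}$$

Third, $Q\cup U=V\setminus\{45\}$ and $Q\cap U=\{w_1,w_2,w_3,w_5\}$. Apply (5) to the former set with $x=12$, and to the latter with $x=w_5$. Since $f(\{w_1,w_2,w_3\})=f(P)$, we get
$$f(Q)+f(U)\ge\big(f(C)+1\big)+\big(f(P)+1\big).\tag{14}$$

Adding (12), (13) and (14) gives $f(C)\ge4$. Finally, (5) gives $f(V)\ge f(C)+1\ge5$. ∎

## 4 Concluding remarks and open problems

- We have shown that $\max\{\vartheta(G),b(G)\}\le\Lambda(G)\le\alpha^*(G)$ for every graph, and that the upper bound is attained on the classes of Theorem 1.2. Whether it is always attained remains open.

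- By Remark 2.4, our construction over $\mathbb F$ cannot reach $\alpha^*(G)$ when linear index codes over $\mathbb F$ beat fractional clique covering. The natural candidates for a counterexample are graphs where this happens over every field and where also $\vartheta(G)<\alpha^*(G)$.

- The parameter $\rho$ is supermultiplicative and satisfies $b\le\rho\le\mathcal H_f$. Is it multiplicative? Since $\rho\ge\alpha$, a positive answer would make it an upper bound on the Shannon capacity, at least as strong as the fractional Haemers bound.

- It would be interesting to lower the girth in Theorem 1.2. By the argument at the end of Subsection 3.1, the equality $\Lambda=\alpha^*$ would hold for all triangle-free planar graphs if each such graph satisfied $\rho(G)\ge|V|/2$.

## References

[1] M. Abo Khamis, H. Q. Ngo and D. Suciu, What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another?, *Proc. PODS*, 2017.

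[2] A. Acín, R. Duan, D. E. Roberson, A. B. Sainz and A. Winter, A new property of the Lovász number and duality relations between graph parameters, *Discrete Appl. Math.* 216 (2017).

[3] N. Alon, The Shannon capacity of a union, *Combinatorica* 18 (1998).

[4] D. Bini, Relations between exact and approximate bilinear algorithms. Applications, *Calcolo* 17 (1980).

[5] A. Blasiak, R. Kleinberg and E. Lubetzky, Broadcasting with side information: bounding and approximating the broadcast rate, *IEEE Trans. Inform. Theory* 59 (2013).

[6] B. Bukh and C. Cox, On a fractional version of Haemers' bound, *IEEE Trans. Inform. Theory* 65 (2019).

[7] A. R. Calderbank, P. Frankl, R. L. Graham, W.-C. W. Li and L. A. Shepp, The Sperner capacity of linear and nonlinear codes for the cyclic triangle, *J. Algebraic Combin.* 2 (1993).

[8] S. Chen, S. Chen, Z. Liang, S. Mao and J. Zuoning, Shannon capacity of finite graphs: from finite codes to product laws, arXiv:2612.24294.

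[9] W. Haemers, On some problems of Lovász concerning the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979).

[10] R. S. Hales, Numerical invariants and the strong product of graphs, *J. Combin. Theory Ser. B* 15 (1973).

[11] L. Lovász, On the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979).

[12] E. Lubetzky and U. Stav, Nonlinear index coding outperforming the linear optimum, *IEEE Trans. Inform. Theory* 55 (2009).

[13] G. L. Nemhauser and L. E. Trotter, Properties of vertex packing and independence system polyhedra, *Math. Programming* 6 (1974).

[14] R. Robere and J. Zuiddam, Amortized circuit complexity, formal complexity measures, and catalytic algorithms, *Proc. FOCS*, 2021.

[15] M. Rosenfeld, On a problem of C. E. Shannon in graph theory, *Proc. Amer. Math. Soc.* 18 (1967).

[16] C. E. Shannon, The zero error capacity of a noisy channel, *IRE Trans. Inform. Theory* 2 (1956).

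[17] F. B. Shepherd, Applying Lehman's theorems to packing problems, *Math. Programming* 71 (1995).
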